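# Three-body contact for fermions: existence, and proof of the energy and loss relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two-component fermions of equal mass in three dimensions with zero-range interactions. Werner and Leyronas introduced the three-body contact $C_3$ through the law $N_3(\epsilon)\sim C_3\epsilon^{2s+2}$ for the number of nearby triplets, where $s=1.7727\ldots$, and related it to the energy and to the loss rate. Their derivation presupposes that no larger cluster is more singular than a triplet, which has been supported only by numerical data. We prove this property. The key step is the bound $E>\frac{30}{7}\hbar\omega$ for four unitary fermions in a harmonic trap, which lies above the three-body energy $4.2727\ldots\hbar\omega$. We deduce that $C_3$ exists for every trapped eigenstate, at any particle number and scattering length, with a power-law bound on the remainder. We also prove the energy and loss relations for a short-range complex three-body potential.

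## 1. Introduction

The short-distance correlations of the resonant Fermi gas are described by contacts. Tan's two-body contact counts nearby pairs [2]. The three-body contact $C_3$, introduced by Werner and Leyronas [1], counts nearby triplets, whose anomalous scaling had been found in [3,4]. It also fixes the three-body loss rate and the energy shift caused by a three-body force. It has since been computed in the non-degenerate limit [5] and measured in the unitary gas [6].

These works assume that the $N$-body wavefunction factorizes when three particles meet, with a square-integrable coefficient. This is not automatic. A cluster of $j$ spin-up and $k$ spin-down particles has its own exponent $s_{j,k}$ and is expected to contribute a term $\epsilon^{2s_{j,k}+2}$ to the number of nearby triplets. One therefore needs $s_{j,k}>s$ for every larger cluster. This condition is stated in App. D.3 of [1], where it is supported by few-body computations and by the trend they suggest.

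On the mathematical side, Moser and Seiringer proved stability of the $N+1$ and $2+2$ systems, and Tan relations for the former [8]. Goto recently proved stability for all particle numbers at equal masses [9], using Lieb's spin-reflection positivity [10]. To our knowledge, neither the condition $s_{j,k}>s$ nor the existence of $C_3$ in the many-body problem has been proved.

Here we prove both (Section 2), and then the energy and loss relations (Section 3). Goto's argument, adapted to a harmonic trap, disposes of clusters of five or more particles. For four particles it gives only $s_{2,2}\ge 3/2$, which is less than $s$. Our main new step closes this gap, by combining reflection positivity with the translation and scale invariance of the four-body state.

We set $\hbar=m=1$. The letter $c$ denotes constants, which may depend on the particle numbers, the scattering length, the trap and the state.

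## 2. Relations for the zero-range model

### 2.1. The model

There are $N_\uparrow+N_\downarrow$ particles, and $1/a$ is any real number. The trap $U\ge0$ is $C^1$, tends to infinity at infinity, and obeys $|\nabla U|\le c(1+U)$. For functions of all positions we write $|\nabla f|^2=\frac12\sum_i|\nabla_i f|^2$.

Consider antisymmetric functions $\psi=\psi_0+\sum_{i\uparrow,j\downarrow}f_{ij}/r_{ij}$ of compact support, with $\psi_0\in H^1$ and $f_{ij}$ smooth. The *charge* $\xi_{ij}$ is the value of $f_{ij}$ at $r_{ij}=0$. The energy form is

$$
q(\psi)=\lim_{\epsilon\to0}\Big[\int_{\text{all }r_{ij}>\epsilon}|\nabla\psi|^2-\frac1\epsilon\sum_{ij}\int_{r_{ij}=\epsilon}|\psi|^2\Big]-\frac{4\pi}{a}\sum_{ij}\|\xi_{ij}\|^2+\Big\langle\psi,\sum_iU(\mathbf r_i)\psi\Big\rangle. \tag{1}
$$

The surface measure is $\epsilon^2d\hat{\mathbf r}$ times the Lebesgue measure on the pair's center of mass and the other positions. This is the usual Skornyakov–Ter-Martirosyan form [13], whose natural boundary condition is $\psi\propto1/r-1/a$.

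We use Goto's stability theorem [9, Thm. 1.1]: *for $U=0$, one has $q\ge0$ if $1/a\le0$, and $q\ge-2N_\uparrow N_\downarrow/[(N_\uparrow+N_\downarrow)a^2]$ if $a>0$.* The Hamiltonian $H$ is defined by the closure of $q$, whose norm we denote by $\|\cdot\|_q$. The technical properties (A1)–(A5) used below are collected in Appendix A.

A set $S$ of $n=j+k\ge3$ particles has hyperradius $R_S$, with $R_S^2=\frac2n\sum_{i<i'\in S}r_{ii'}^2$. At $a=\infty$, writing $\psi=R^{-(3n-5)/2}F$, its relative energy separates as [4,11]

$$
\int_0^\infty\Big(\|\partial_RF\|^2+\frac{\|\mathsf sF\|^2}{R^2}\Big)R\,dR, \tag{2}
$$

where $\mathsf s\ge0$ acts on the hyperangles $\boldsymbol\Omega$. Let $s_{j,k}$, or $s_S$, be the bottom of the spectrum of $\mathsf s$. The unitary ground-state energy in the trap $U=r^2/2$ is then $E_{j,k}=s_{j,k}+\frac52$.

For $(j,k)=(2,1)$ the spectrum of $\mathsf s$ is known exactly [12; 1, App. A]. Its lowest value is $s=1.772724\ldots$, with three orthonormal eigenfunctions $\phi_{\mathsf m}$. The next value is $s'=2.166221\ldots$

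### 2.2. Number of nearby triplets and many-body wavefunction

Let $\sigma_*$ be the smallest of $s'$ and all $s_{j,k}$ with $j+k\ge4$. Section 2.3 shows that $\sigma_*>25/14=1.7857\ldots>s$. Let particles $1,2,3$ have spins $\uparrow\uparrow\downarrow$, hyperradius $R$ and center of mass $\mathbf C$.

**Theorem 1.** *Let $\psi$ be a normalized eigenstate of $H$. There are functions $B_{\mathsf m}(\mathbf C;\mathbf r_4,\ldots)\in L^2$ such that, for $s<\sigma<\sigma_*$,*

$$
\boxed{\ \int R^{-2\sigma-2}\,\Big|\psi-R^{s-2}\sum_{\mathsf m}\phi_{\mathsf m}(\boldsymbol\Omega)B_{\mathsf m}\Big|^2<\infty.\ } \tag{3}
$$

*The same holds for $\uparrow\downarrow\downarrow$ triplets. The mean number of triplets of hyperradius less than $\epsilon$ satisfies*

$$
\boxed{\ N_3(\epsilon)=C_3\,\epsilon^{2s+2}+O(\epsilon^{s+\sigma+2}).\ } \tag{4}
$$

*Here $C_3=C_{2,1}+C_{1,2}$, with*

$$
C_{2,1}=N_\uparrow(N_\uparrow-1)N_\downarrow\,\frac{3\sqrt3}{32(s+1)}\sum_{\mathsf m}\|B_{\mathsf m}\|^2 \tag{5}
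$$

*and similarly for $C_{1,2}$.*

*Remarks:*

- The leading term of (4) and the expression (5) are those of [1]. What is new is their proof, including $C_3<\infty$, and the remainder.
- One may always take $\sigma=25/14$. If one accepts the numerical value $s_{2,2}\simeq2.509$ [7], then $\sigma_*=s'$. We do not use that value.

### 2.3. Exponents of larger clusters

**Theorem 2.** *One has $E_{j,k}\ge j+k$ for all $j,k$, and*

$$
\boxed{\ E_{3,1}=E_{1,3}\ \ge\ E_{2,2}>\frac{30}{7}.\ } \tag{6}
$$

*Hence $s_{j,k}>25/14$ whenever $j+k\ge4$.*

In this subsection $a=\infty$ and $U=r^2/2$. The up and down positions are $\mathbf x_i$ and $\mathbf y_l$, and $H_0$ is the non-interacting Hamiltonian. Single-species clusters do not interact and satisfy the stated bounds trivially. Steps 1 and 2 are continuum, trapped versions of the lattice arguments of [9,10].

**Step 1: reflection positivity.** View $\psi$ as a Hilbert–Schmidt operator from the $k$-fermion space to the $j$-fermion space. View its charge as a family of operators $\xi(\mathbf x)$ on the remaining particles. We write $\succeq0$ for positivity as an operator or kernel.

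Let $K$ be the one-species oscillator Hamiltonian and $c_{\mathbf x}$ the annihilation operator. For $E$ below the spectrum of $H_0$, and with a suitable normalization of $\xi$, property (A5) gives $\psi=\psi_0+G_E\xi$ and

$$
q(\psi)-E\|\psi\|^2=\langle\psi_0,(H_0-E)\psi_0\rangle+\mathcal T_E[\xi].
$$

Here, with $\Lambda=c_{\mathbf x}e^{-tK}c^\dagger_{\mathbf x'}$,

$$
G_E\xi=\int_0^\infty\! dt\,e^{Et}\!\int\! d\mathbf x\;e^{-tK}c^\dagger_{\mathbf x}\,\xi(\mathbf x)\,c_{\mathbf x}e^{-tK},
$$

$$
\mathcal T_E[\xi]=\lim_{\epsilon\to0}\Big\{\frac{\|\xi\|^2}{4\pi^{3/2}\sqrt\epsilon}-\int_\epsilon^\infty\! dt\,e^{Et}\!\iint\! d\mathbf x\,d\mathbf x'\,\mathrm{Tr}\big[\xi(\mathbf x)^\dagger\Lambda\,\xi(\mathbf x')\Lambda^\dagger\big]\Big\}. \tag{7}
$$

Put $|\xi|=(\xi^\dagger\xi)^{1/2}$. Singular-value decompositions and the Cauchy–Schwarz inequality give

$$
|\mathrm{Tr}\,\xi^\dagger\Lambda\xi'\Lambda^\dagger|^2\le\mathrm{Tr}\big(|\xi^\dagger|\Lambda|\xi'^\dagger|\Lambda^\dagger\big)\;\mathrm{Tr}\big(|\xi|\Lambda|\xi'|\Lambda^\dagger\big).
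$$

Since $\xi$, $|\xi|$ and $|\xi^\dagger|$ have the same norm, for $E=(E_1+E_2)/2$ we obtain

$$
2\,\mathcal T^{(j,k)}_E[\xi]\ \ge\ \mathcal T^{(j,j)}_{E_1}[\,|\xi^\dagger|\,]+\mathcal T^{(k,k)}_{E_2}[\,|\xi|\,]. \tag{8}
$$

Suppose that $E=E_{j,j}$ lies below the spectrum of $H_0$. Then $\mathcal T_E\ge0$, and the ground states are the functions $G_E\xi$ with $\mathcal T_E[\xi]=0$. By (8) we may choose $\xi\succeq0$, and then $\psi\succeq0$.

**Step 2: the bound $E_{j,k}\ge j+k$.** Let $\psi'$ be a sum of products of pair functions that solves $H_0\psi'=E'\psi'$ away from contacts. Let $\mathrm{reg}\,\psi'$ be the constant term in its expansion at $\mathbf x_1=\mathbf y_1$. For an eigenstate $\psi$ of energy $E$, Green's formula (A3) reads

$$
(E-E')\langle\psi',\psi\rangle=4\pi jk\,\langle-\mathrm{reg}\,\psi',\,\xi_{11}\rangle. \tag{9}
$$

Take $j=k$ and $\psi'=\det[\varphi(\mathbf x_i,\mathbf y_l)]$, with $\varphi=e^{-(x^2+y^2)/2}/|\mathbf x-\mathbf y|$. Then $E'=2j$. The operator $\varphi$ is positive and injective, so $\langle\psi',\psi\rangle>0$ for the state of Step 1.

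Expanding the determinant at $\mathbf x_1=\mathbf y_1=\mathbf x$ gives

$$
-\mathrm{reg}\,\psi'=\frac{d}{d\eta}\det\big[\varphi(\mathbf x_i,\mathbf y_l)+\eta\,\varphi(\mathbf x_i,\mathbf x)\varphi(\mathbf x,\mathbf y_l)\big]_{i,l\ge2}\Big|_{\eta=0}\succeq0,
$$

because exterior powers are monotone on positive operators. Thus $E_{j,j}\ge2j$, and (8) gives $E_{j,k}\ge j+k$.

The form (1) is invariant under spin rotations. Lowering the spin maps any $(3,1)$ state to a $(2,2)$ state of the same energy, so $E_{3,1}\ge E_{2,2}$.

**Step 3: a four-body test function.** Suppose, for a contradiction, that $E_{2,2}=4+\delta$ with $0\le\delta\le2/7$. Let $\psi\succeq0$ be the ground state of Step 1.

By (2), $\psi=e^{-X^2/2}W$, where $X^2=\sum_i(x_i^2+y_i^2)$ and $W$ is translation invariant and homogeneous of degree $\delta-2$. The charge at $\mathbf x_1=\mathbf y_1=\mathbf x$ is $e^{-X^2/2}A(\mathbf u,\mathbf v)$, with $\mathbf u=\mathbf x_2-\mathbf x$ and $\mathbf v=\mathbf y_2-\mathbf x$. The kernel $A\succeq0$ is nonzero and homogeneous of degree $\delta-1$.

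Define

$$
\rho_p(\lambda)=(1-\lambda)^{p-1}\Big(\frac{3-\lambda}2\Big)^{\frac12-p},\qquad
\chi_p(r)=\int_0^1\frac{d\lambda}{\lambda^{3/2}}\,\rho_p(\lambda)\,e^{-\frac34(\frac1\lambda-1)r^2}.
$$

The substitution $\lambda\mapsto\frac32(\frac1\lambda-1)$ shows that $\chi_p=(\frac23)^p\,\Gamma(p)\,\mathsf U(p,\frac32,\frac{r^2}2)$, with $\mathsf U$ Tricomi's function. Hence $(-\Delta+r\partial_r)\chi_p=-2p\chi_p$, and

$$
\chi_p=\Big(\frac23\Big)^p\frac{\sqrt{2\pi}}r+c_p+O(r),\qquad c_p=\Big(\frac23\Big)^p\,\frac{\Gamma(p)\Gamma(-\frac12)}{\Gamma(p-\frac12)}.
$$

With $r_{il}=|\mathbf x_i-\mathbf y_l|$, we choose

$$
\psi'=e^{-X^2/2}\big[g(r_{11},r_{22})-g(r_{12},r_{21})\big],\qquad
g(r,r')=\chi_{3/7}(r)\chi_{3/7}(r')-\chi_{6/7}(r)-\chi_{6/7}(r').
$$

Every term has energy $E'=6-\frac{12}7=\frac{30}7$. The charge $\xi'$ of $\psi'$ is a positive multiple of $e^{-X^2/2}[\chi_{3/7}(|\mathbf u-\mathbf v|)-(\frac23)^{3/7}]$. Moreover $-\mathrm{reg}\,\psi'=e^{-X^2/2}\mathcal D$, with

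$$
\mathcal D=g(u,v)+\chi_{6/7}(|\mathbf u-\mathbf v|)-c_{3/7}\,\chi_{3/7}(|\mathbf u-\mathbf v|)+c_{6/7}.
$$

Introduce the kernels

$$
e_\lambda(\mathbf u,\mathbf v)=\exp\Big[-\frac3{4\lambda}(u^2+v^2)+\frac{3-2\lambda}{2\lambda}\,\mathbf u\cdot\mathbf v\Big]=e_1\;e^{-\frac34(\frac1\lambda-1)(\mathbf u-\mathbf v)^2}.
$$

Integrating $e^{-X^2}$ over $\mathbf x$ gives a multiple of $e_1$. So, up to a positive factor, (9) becomes

$$
\big(\delta-\tfrac27\big)\langle\psi',\psi\rangle=\iint A\,\mathcal D\,e_1. \tag{10}
$$

We show that the left side is at most zero and that the right side is positive.

**Step 4: $\langle\psi',\psi\rangle\ge0$.** We have $\psi'=G_{30/7}\,\xi'$. Mehler's formula and homogeneity give

$$
e^{-tH_0}\psi=e^{-(4+\delta)t}e^{-X^2/2}\,e^{T\Delta/2}W,\qquad 2T=e^{2t}-1.
$$

Let $A_T(\mathbf u,\mathbf v)$ be the value of $e^{T\Delta/2}W$ at $\mathbf x_1=\mathbf y_1=0$, $\mathbf x_2=\mathbf u$, $\mathbf y_2=\mathbf v$. Then $A_T\succeq0$. Up to a positive factor,

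$$
\langle\psi',\psi\rangle=\int_0^1\frac{d\lambda}{\lambda^{3/2}}\rho_{3/7}(\lambda)\,h(\lambda)-\Big(\frac23\Big)^{3/7}h(1),
\qquad
h(\lambda)=\int_0^\infty\frac{dT}{(1+2T)^{\frac67+\frac\delta2}}\iint A_T\,e_\lambda\ \ge0.
$$

Since $3-2\lambda\ge1$, expansion in powers of $\mathbf u\cdot\mathbf v$ shows that $e_\lambda\succeq e_1(\mathbf u/\sqrt\lambda,\mathbf v/\sqrt\lambda)$. Also $A_T(\sqrt\lambda\,\mathbf u,\sqrt\lambda\,\mathbf v)=\lambda^{\delta/2-1}A_{T/\lambda}(\mathbf u,\mathbf v)$. Rescale $\mathbf u,\mathbf v,T$ and use $1+2\lambda T\le1+2T$ to get

$$
h(\lambda)\ge\lambda^{3+\delta/2}h(1)\ge\lambda^{7/2}h(1).
$$

Finally, $\int_0^1\rho_{3/7}\lambda^2d\lambda\ge\mathrm B(\frac37,3)=\frac{343}{255}>1$, where $\mathrm B$ is Euler's Beta function. This proves the claim.

**Step 5: the right side of (10) is positive.** For $n\ge0$, let

$$
M_n(\lambda,\lambda')=\frac1{n!}\iint A(\mathbf u,\mathbf v)\Big(\frac{\mathbf u\cdot\mathbf v}2\Big)^n e^{-\frac{3u^2}{4\lambda}-\frac{3v^2}{4\lambda'}}.
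$$

This is a smooth positive-definite kernel in $(\lambda,\lambda')$, homogeneous of degree $n+(5+\delta)/2$. By Bochner's theorem there is a positive measure $\mu_n$, of finite mass $m_n$, such that

$$
M_n(\lambda,\lambda')=\int\lambda^z\lambda'^{\,\bar z}\,d\mu_n(\eta),\qquad z=\frac n2+\frac{5+\delta}4+i\eta.
$$

The sum $\sum_nm_n=\iint Ae_1$ is finite. It is positive because $A\ne0$ and the Mehler kernel $e_1$ is strictly positive definite.

Expand the Gaussians in $\mathcal De_1$ in powers of $\mathbf u\cdot\mathbf v$. With $\zeta=z-\frac12$, this gives

$$
\iint A\,\mathcal D\,e_1=\sum_n\int\big[\Xi(\zeta)+D_n\big]\,d\mu_n, \tag{11}
$$

where

$$
\Xi=|I_{3/7}|^2-2\,\mathrm{Re}\,I_{6/7},\qquad I_p(\zeta)=\int_0^1\rho_p\,\lambda^{\zeta-1}d\lambda,
$$

$$
D_n=c_{6/7}+J_{6/7}(n)-c_{3/7}J_{3/7}(n),\qquad J_p(n)=\int_0^1\rho_p\,\lambda^{1+\delta/2}(3-2\lambda)^nd\lambda.
$$

The interchanges are legitimate. Each piece of $A\mathcal De_1$ is integrable, since the charge and $\mathrm{reg}\,\psi'$ are in $L^2$. Each resulting series has nonnegative terms or is dominated by $c\sum m_n$.

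The measures $\mu_n$ are not independent of each other. For $l\le n$ of the same parity as $n$, the coefficient of the Legendre polynomial $P_l(x)$ in $x^{n+2}$, divided by its coefficient in $x^n$, is

$$
\frac{(n+1)(n+2)}{(n+2)(n+3)-l(l+1)}\ \ge\ \frac{n+1}{n+3}.
$$

Each $P_l(\hat{\mathbf u}\cdot\hat{\mathbf v})$ is a positive kernel, so $u^2v^2(\mathbf u\cdot\mathbf v)^n\preceq\frac{n+3}{n+1}(\mathbf u\cdot\mathbf v)^{n+2}$. Applying $\partial_\lambda\partial_{\lambda'}$ to $M_n$ at $\lambda=\lambda'=1$ then yields

$$
\int|z|^2d\mu_n\le\tfrac94(n+2)(n+3)\,m_{n+2}. \tag{12}
$$

Appendix B shows that (12) forces (11) to be at least $0.01\sum_nm_n>0$, for every $\delta\in[0,\frac27]$. This contradicts (10) and Step 4, and proves Theorem 2. ∎

### 2.4. Proof of Theorem 1

We use weighted estimates in the manner of Agmon and Kondrat'ev [15].

Fix a set $S$ and write $R=R_S$. Let $\ell$ be the smaller of $1$ and the distance from the center of mass of $S$ to the nearest other particle. Where $R\le\ell$, the particles of $S$ do not touch the others. There $q$ coincides with the form $q^S$ in which contacts between $S$ and its complement are dropped. By (2), (A1) and stability of the complement, for every $\varepsilon>0$,

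$$
q^S(u)\ge(1-\varepsilon)s_S^2\,\|u/R\|^2-c_\varepsilon\|u\|^2. \tag{13}
$$

**Lemma.** *Let $|S|\ge3$.*

*(i) $\|u/R_S\|\le c\|u\|_q$ for all $u$ in the form domain.*

*(ii) If $\psi$ is an eigenstate and $0<\alpha<\min(s_S,\sigma_*)$, then $R_S^{-\alpha-1}\psi\in L^2$.*

*Proof.* We use downward induction on $|S|$. Either $\ell=1$, or the nearest outside particle $i$ satisfies $R_{S\cup\{i\}}\le\sqrt3\max(R,\ell)$. So both statements already hold with $\max(R,\ell)$ in place of $R$.

For (i), apply (13) and (A2) to $fu$, with $f=(1-\max(R,\epsilon)/\ell)_+$. On the support of $f$ one has $|\nabla f|\le c/\ell$. Let $\epsilon\to0$.

For (ii), take a small $\kappa>0$ and

$$
f=\big[\max(R,\epsilon)^{-\alpha}-(\kappa\ell)^{-\alpha}\big]_+.
$$

Distinguishing $R\ll\kappa\ell$ from $R\sim\kappa\ell$, one finds $|\nabla f|\le(\alpha+\varepsilon)f/R+c\,\ell^{-\alpha-1}$ on the support of $f$, uniformly in $\epsilon$. By (A2),

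$$
q^S(f\psi)=E\|f\psi\|^2+\big\||\nabla f|\psi\big\|^2.
$$

Combine this with (13) and $\|f\psi\|\le\kappa\|f\psi/R\|$. Since $\alpha<s_S$, for small $\varepsilon$ and $\kappa$ we obtain a bound on $\|f\psi/R\|$ independent of $\epsilon$. Let $\epsilon\to0$. ∎

**Reduction to an isolated triplet.** Now let $S=\{1,2,3\}$ and $s<\sigma<\sigma_*$. Such a $\sigma$ exists by Theorem 2. For $F=R^2u$, define

$$
\mathcal Q(u)=\int_0^\infty\Big(\|\partial_RF\|^2+\frac{\|\mathsf sF\|^2}{R^2}+\|L^{1/2}F\|^2\Big)R\,dR,
$$

where $L=-\frac16\Delta_{\mathbf C}+3U(\mathbf C)+H_{\rm rest}+c\ge1+U(\mathbf C)$. On functions supported in $R\le1$, the forms $\mathcal Q$ and $q^S+c$ define equivalent norms.

Choose three smooth cutoffs, all functions of $R/\ell$:

- $\theta$ equals $1$ up to $\frac12$ and vanishes beyond $1$;
- $\theta_0$ equals $1$ up to $\frac18$ and vanishes beyond $\frac14$;
- $\tilde\theta$ vanishes near $0$ and equals $\theta$ beyond $\frac1{16}$.

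Put $u=\theta\psi$. Use the Lemma and (A2), first with $R$ replaced by $\max(R,\epsilon)$ in the weights. This shows that $R^{1-\sigma}u$ and $R^{-\sigma}\tilde\theta\psi$ have finite $\mathcal Q$-norm. The first statement uses $\sigma-1<s$. The second uses the Lemma for four-particle sets, because $R\sim\ell$ on the support of $\tilde\theta$.

We claim that, for $v$ vanishing at small and large $R$,

$$
|\mathcal Q(v,u)|\le c\,\|R^\sigma v\|_{\mathcal Q}. \tag{14}
$$

Split $v=\theta_0v+(1-\theta_0)v$. Since $|\nabla\theta_0|\le c/R$, multiplication by $\theta_0$ is bounded in the $\mathcal Q$-norm. The explicit form of $\mathcal Q$ gives

$$
|\mathcal Q((1-\theta_0)v,u)|=|\mathcal Q((1-\theta_0)v,\tilde\theta\psi)|\le c\,\|R^\sigma v\|_{\mathcal Q}\,\|R^{-\sigma}\tilde\theta\psi\|_{\mathcal Q}.
$$

For the other part, the eigenvalue equation gives $(q^S-E)(\theta_0v,u)=0$. The difference $\mathcal Q-(q^S-E)$ consists of three terms:

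- a constant;
- the potential $3U(\mathbf C)-\sum_{i\in S}U(\mathbf r_i)$, which is $O\big(R(1+U(\mathbf C))\big)$;
- the $1/a$ term of the pairs inside $S$.

For the last one, (A1) applied on dyadic shells in $R$ gives $\|R^{-1/2}\xi\|^2\le c\,\mathcal Q$. Each of the three terms is therefore bounded by $c\|R^\sigma v\|_{\mathcal Q}\|R^{1-\sigma}u\|_{\mathcal Q}$. This proves (14).

**Higher channels.** Let $u^\perp$ be the part of $u$ orthogonal to the $\phi_{\mathsf m}$. By density, we may insert $v=f^2u^\perp$ in (14), with $f=\max(R,\epsilon)^{-\sigma}$. This gives

$$
(1-\sigma^2/s'^2)\,\mathcal Q(fu^\perp)\le c\,\mathcal Q(fu^\perp)^{1/2}.
$$

Letting $\epsilon\to0$, we get $R^{-\sigma-1}u^\perp\in L^2$.

**Lowest channels.** Project on one $\phi_{\mathsf m}$, diagonalize $L=k^2\ge1$, and rescale $R$ so that $k=1$. Put $t=\ln R$. By (14) and the Riesz representation theorem,

$$
-\ddot F+(s^2+R^2)F=\Sigma,\qquad\Sigma=R^\sigma(\dot g_1+g_2+Rg_3),\qquad g_i\in L^2(dt).
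$$

The finite-energy solution is $F=\int\mathrm I_s(R_<)\mathrm K_s(R_>)\,\Sigma\,dt'$, with $\mathrm I_s,\mathrm K_s$ the modified Bessel functions. Since $\sigma>s$, the number $\beta=\int\mathrm K_s\Sigma\,dt$ satisfies $|\beta|\le c\|g\|$. For $R\le1$,

$$
F-\beta\,\mathrm I_s=\int_{-\infty}^t\big[\mathrm K_s(R)\mathrm I_s(R')-\mathrm I_s(R)\mathrm K_s(R')\big]\Sigma(t')\,dt'.
$$

The bracket and its $t'$-derivative are $O((R/R')^s)$. So $R^{-\sigma}(F-\beta\mathrm I_s)$ is bounded by the convolution of $c|g|$ with $e^{-(\sigma-s)t}\mathbf 1_{t>0}$.

For $R\ge1$, the exponential off-diagonal decay of the Green function bounds $R^{-\sigma}F$ in $L^2(dt)$ by $c\|g\|$. Put $B=2^{-s}\beta/\Gamma(s+1)$. Since $\sigma<s+2$, we conclude that

$$
|B|+\|R^{-\sigma}(F-BR^s)\|_{L^2(dR/R)}\le c\|g\|.
$$

Undoing the scaling leaves this estimate unchanged, except that the bound on $B$ gains a factor $k^{s-\sigma}\le1$. Integration over the spectrum of $L$ gives (3) for $u$.

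The difference $\psi-u$ is supported where $R\ge\ell/2$, so the Lemma for four-particle sets controls it. This proves (3).

Integrating over $R<\epsilon$, with Jacobian $3\sqrt3/8$, gives (4) and (5). Same-spin triplets have $s_{3,0}=4$, and by the Lemma they contribute $O(\epsilon^{2\sigma+2})$. ∎

## 3. Three-body loss rate and energy shift

We add the potential $V=\sum_Sb^{-2}\mathsf v_S(R_S/b)$. Here $\mathsf v_S=\mathsf v_{2,1}$ for $\uparrow\uparrow\downarrow$ triplets and $\mathsf v_S=\mathsf v_{1,2}$ for $\uparrow\downarrow\downarrow$ triplets. These functions are bounded, supported in $[0,1]$, and have nonnegative real part. A negative imaginary part describes recombination.

For each $\mathsf v$, let $\hat F$ be the regular solution of

$$
-\hat F''-\hat F'/R+(s^2/R^2+\mathsf v)\hat F=0,\qquad\hat F=R^s-\hat a\,R^{-s}\quad(R>1). \tag{15}
$$

This normalization is possible because $\mathrm{Re}\,\mathsf v\ge0$ excludes a zero mode of finite energy. The three-body parameters of [1] are $a_{2,1}=b^{2s}\hat a_{2,1}$ and $a_{1,2}=b^{2s}\hat a_{1,2}$.

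**Theorem 3.** *Let $E$ be a simple eigenvalue of $H$. For small $b$, the operator $H+V$ has exactly one eigenvalue $E_b$ near $E$, and*

$$
\boxed{\ E_b-E=4s(s+1)\,\big(C_{2,1}a_{2,1}+C_{1,2}a_{1,2}\big)+o(b^{2s}).\ } \tag{16}
$$

*The loss rate $\Gamma_3=-2\,\mathrm{Im}\,E_b$ is therefore*

$$
\boxed{\ \Gamma_3=-8s(s+1)\,\big(C_{2,1}\,\mathrm{Im}\,a_{2,1}+C_{1,2}\,\mathrm{Im}\,a_{1,2}\big)+o(b^{2s}).\ } \tag{17}
$$

*Remark:* These are the relations of Secs. 3.1 and 3.2 of [1], for zero two-body range and a hyperradial three-body potential. The potential need not be weak.

*Proof.* By part (i) of the Lemma, $V$ is uniformly bounded from the form domain to its dual, and tends strongly to zero. The form $q+V+c$ is uniformly coercive, and $H$ has compact resolvent. The resolvent identity then gives norm resolvent convergence, hence the existence and uniqueness of $E_b$.

By Theorem 1, $V\psi=O(b^s)$ in the dual norm. The spectral projection $\psi_b$ of $\psi$ therefore obeys $\|\psi_b-\psi\|_q=O(b^s)$. Consequently

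$$
(E_b-E)\langle\psi,\psi_b\rangle=\langle\psi,V\psi_b\rangle=O(b^{2s}). \tag{18}
$$

Fix a triplet $S$. Approximate the $B_{\mathsf m}$ in $L^2$ by smooth, compactly supported functions $B'_{\mathsf m}$ that vanish near every coincidence among $\mathbf C,\mathbf r_4,\ldots$ Put $\Phi=\sum_{\mathsf m}\phi_{\mathsf m}B'_{\mathsf m}$ and $\beta=\sum_{\mathsf m}\langle B'_{\mathsf m},B_{\mathsf m}\rangle$.

Project $b^{-s}R^2(\psi_b-\psi)$ on $\Phi$ at fixed $R$, and call the result $h_b(R/b)$. The functions $h_b$ are bounded in the scale-invariant norm $\int(|h'|^2+|h|^2/R^2)R\,dR$, on intervals that exhaust $(0,\infty)$.

Test the difference of the two eigenvalue equations against $g(R/b)R^{-2}\Phi$, with $g\in C_c^\infty(0,\infty)$. For small $b$, the potentials of the other triplets vanish on the support of this function. The terms involving $L$, $U$, $1/a$ and the energies are $o(b^s)$. By (3), every weak limit $h$ of $h_b$ thus solves

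$$
-h''-h'/R+(s^2/R^2+\mathsf v)h=-\beta\,\mathsf v\,R^s.
$$

The only solution of finite norm is $h=\beta(\hat F-R^s)$.

A Wronskian evaluation of (15) gives $\int\mathsf v\hat FR^{s+1}dR=2s\hat a$. Hence the term of $S$ in $b^{-2s}\langle R^{s-2}\Phi,V\psi_b\rangle$ tends to $\frac{3\sqrt3}8\,2s\hat a\,\beta$. By (3) and the Lemma, replacing $R^{s-2}\Phi$ by $\psi$ costs $O(\|B-B'\|)+o(1)$. Let $B'\to B$, sum over triplets, and use (5) and (18). ∎

## 4. Summary and outlook

We have proved that every cluster of four or more equal-mass unitary fermions has a larger exponent than the $\uparrow\uparrow\downarrow$ triplet. As a result, the three-body contact exists for all trapped eigenstates. For the three-body potentials of Section 3, it determines the energy shift and the loss rate of every simple level. No hypothesis on the few-body spectrum and no numerical few-body result is needed.

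We have not treated the momentum tails of [1], a nonzero two-body range, or uniformity in the particle number. Unequal masses would need a different method, because reflection positivity is then lost.

## Appendix A. Properties of the energy form

**(A1) Control of the charge.** Let $q_\infty$ be the form at $a=\infty$ and $U=0$. Goto's bound, used for every $a>0$, gives $\|\xi\|^2\le\varrho\,q_\infty(\psi)+c\varrho^{-1}\|\psi\|^2$ for all $\varrho>0$.

In the standard decomposition $\psi=\psi_0+G\xi$ [13], at sufficiently negative energy, the charge form thus comes from a strictly positive symmetric operator on $L^2$. It follows that $q$ is closable, and that its domain consists of functions with $\psi_0\in H^1$ and $\xi\in L^2$. The map $G$ sends $L^2$ charges into $H^{1/4}$, and $U$ is confining, so $H$ has compact resolvent.

**(A2) Localization.** For a real, bounded, symmetric Lipschitz function $f$, Eq. (1) gives

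$$
q(f\psi)=\mathrm{Re}\,q(f^2\psi,\psi)+\big\||\nabla f|\psi\big\|^2.
$$

Adding the identities for the two members of a quadratic partition of unity gives $\|f\psi\|_q\le c(\|\psi\|_q+\||\nabla f|\psi\|)$ when $|f|\le1$. Both statements extend to the closure, and hold for $\mathcal Q$ as well.

Suppose $f$ is symmetric only within $S$ and within its complement, is supported in $R_S\le\ell$, and vanishes near $\ell=0$. Then the identity holds with $q^S(f\psi)$ on the left and with $f^2$ symmetrized on the right.

**(A3) Products of pair singularities.** Near $r=r'=0$, for two disjoint pairs, a singularity $1/(rr')$ produces the measure $dr\,dr'$. This measure is two-dimensional, so a logarithmic cutoff around $r=r'=0$ has arbitrarily small cost in (A2). Rapidly decreasing sums of such products therefore belong to the form domain. The same applies to the tensor products that generate the domain of $q^S$.

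At $a=\infty$, integration by parts in (1) gives

$$
q(\psi',\psi)=\langle H_0\psi',\psi\rangle-4\pi\sum_{ij}\langle\mathrm{reg}_{ij}\psi',\xi_{ij}\rangle,
$$

with $H_0\psi'$ computed away from contacts. For our test functions $\mathrm{reg}\,\psi'\in L^2$. By (A1) the formula extends to every $\psi$ in the form domain, which gives (9).

**(A4) Separation.** Translations of the center of mass and dilations are tangent to the contact planes. In the preceding Green formula the Laplacian splits into center-of-mass, hyperradial and hyperangular parts. The contact term is scale covariant and belongs to the hyperangular part. For $n\ge3$, functions vanishing near $R=0$ are dense, since $1/(r^2R^2)$ is locally integrable. This gives (2) with the regular condition at $R=0$, and $\mathsf s^2\ge0$ follows from stability.

**(A5) The trapped charge form.** Apply Green's formula to $\psi_0+G_E\xi$. The regular part of $G_E\xi$ is the finite part of its time integral, which gives (7).

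Let $\mathcal X$ be the space of charges with $\xi$, $\nabla\xi$ and $|X|\xi$ in $L^2$. At small $t$, the direct term of the integrand in (7) is

$$
(4\pi t)^{-3/2}\|\xi\|^2+O(t^{-1/2})\|\xi\|_{\mathcal X}^2.
$$

By the Schur test, each exchange term is at most $ct^{-3/2}\int e^{-d^2/ct}|\xi|^2$, where $d$ is the separation of the other contact pair. By Hardy's inequality this is $O(t^{-1/2})\|\xi\|_{\mathcal X}^2$. So (7) holds on $\mathcal X$, which is a form core.

The map $\xi\mapsto|\xi|$ is Lipschitz in Hilbert–Schmidt norm [14], and $\||\xi|K^{1/2}\|=\|\xi K^{1/2}\|$. It therefore preserves $\mathcal X$. Inequality (8) holds on $\mathcal X$ and extends to the closed forms by lower semicontinuity.

## Appendix B. Positivity of the sum (11)

Only arithmetic and values of the Gamma function are needed. We have $\Gamma(\frac37)=2.067512$ and $\Gamma(\frac67)=1.105767$, whence $c_{3/7}=0.42040$ and $c_{6/7}=-1.11062$. Put $y=1-\lambda$, so that $\rho_p=y^{p-1}(1+y/2)^{1/2-p}$.

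### B.1. The terms $D_n$

Write $D_n=c_{6/7}+S_n(\delta)$, with

$$
S_n(\delta)=\int_0^1\rho_{6/7}\Big[1-c_{3/7}\Big(\frac1y+\frac12\Big)^{3/7}\Big](1-y)^{1+\delta/2}(1+2y)^n\,dy.
$$

The bracket changes sign once, from negative to positive, at some $y_*<\frac17$. Therefore

$$
S_{n+1}\ge(1+2y_*)S_n,\qquad S_n(\delta)\ge(1-y_*)^{\frac\delta2-\frac17}\,S_n(\tfrac27).
$$

The last prefactor lies in $[1,1.023]$.

At $\delta=\frac27$ we use

$$
(1+y/2)^{1/14}\le1+y/28,\qquad(1+y/2)^{-5/14}\ge0.989-0.132\,y.
$$

The integrals $J_p(n)$ are then bounded by binomial sums of $\mathrm B(p+i,\frac{15}7)$. These follow by recurrence from $\mathrm B(\frac37,\frac{15}7)=1.579315$ and $\mathrm B(\frac67,\frac{15}7)=0.591072$.

| $n$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|---|
| $J_{6/7}\ge$ | 0.5622 | 0.8756 | 1.475 | 2.685 | 5.244 | 10.87 | 23.68 |
| $c_{3/7}J_{3/7}\le$ | 0.6681 | 0.8926 | 1.298 | 2.076 | 3.656 | 7.03 | 14.51 |
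| $D_n\ge$ | −1.22 | −1.13 | −0.94 | −0.51 | 0.47 | 2.7 | 8.0 |

The last row holds for all $\delta\in[0,\frac27]$, and $D_n\ge8$ for all $n\ge6$.

### B.2. The term $\Xi$

Put $x=\mathrm{Re}\,\zeta\in[\frac n2+\frac34,\frac n2+\frac{23}{28}]$ and $t=|\zeta|^2\ge x^2$.

The real part of $(\ln\Gamma)''$ equals $\pi^2/(2\cosh^2\pi\eta)$ on the line $\frac12+i\eta$, and tends to zero at infinity in the half-plane to its right. It is therefore positive in that half-plane. So $p\mapsto\ln|\Gamma(\zeta+p)|$ is convex, which gives Rademacher's bound [16]

$$
|\mathrm B(\zeta,p)|\ge\Gamma(p)|\zeta|^{-p}\qquad(0<p\le1).
$$

Expanding $(1+y/2)^{1/14}$ gives

$$
I_{3/7}=\mathrm B(\zeta,\tfrac37)\sum_{i\ge0}\binom{1/14}{i}\frac{2^{-i}\,(3/7)_i}{(\zeta+3/7)_i}.
$$

The term $i=1$ has positive real part. The terms $i\ge2$ have total modulus at most $\frac{13}{392}\times0.239\times\frac12<0.004$. Hence $|I_{3/7}|^2\ge4.24\,t^{-3/7}$.

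Next, $\rho_{6/7}=\sum_ib_i\lambda^i$, with $b_i\ge0$ and $b_0=(\frac23)^{5/14}=0.86519$. Thus

$$
\mathrm{Re}\,I_{6/7}\le\frac{b_0x}t+r(x),\qquad r(x)=\sum_{i\ge1}\frac{b_i}{x+i}.
$$

The function $r$ is decreasing. By convexity of $(1+y/2)^{-5/14}$,

$$
r(x)\le\mathrm B(x,\tfrac67)\Big[1-\frac{6(1-b_0)}{7x+6}\Big]-\frac{b_0}x.
$$

We evaluate this at $x=\frac n2+\frac34$, starting from $\mathrm B(\frac34,\frac67)=1.51511$ and $\mathrm B(\frac54,\frac67)=0.95442$. For $n\le4$ we obtain

$$
\Xi\ge4.24\,t^{-3/7}-\beta_n/t-r_n,
$$

with $\beta_n$ and $r_n$ as in the table below. For $n\ge5$ we have $4.24\,t^{-3/7}\ge2b_0x/t$, so $\Xi\ge-0.29$.

### B.3. Conclusion

Choose $\gamma_n$ as in the table, and $\gamma_n=0$ for all other $n$. Let $G_n$ be the minimum of

$$
4.24\,t^{-3/7}-\beta_n/t+\gamma_nt\qquad\text{over }t\ge(\tfrac n2+\tfrac34)^2.
$$

The derivative of this function, multiplied by $t^2$, is convex. So there is at most one interior local minimum. For $n=0,1,2$ it is the global minimum, the endpoint values being $2.90$, $2.08$ and $1.72$. For $n=3,4$ the function is increasing.

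| $n$ | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| $\beta_n$ | 1.43 | 2.29 | 3.16 | 4.02 | 4.89 |
| $r_n$ | 0.51 | 0.42 | 0.37 | 0.33 | 0.29 |
| $\gamma_n$ | 0.032 | 0.025 | 0.042 | 0.032 | 0.060 |
| minimizing $t$ | ≈14.9 | ≈16.4 | ≈8.4 | 81/16 | 121/16 |
| $G_n\ge$ | 1.71 | 1.54 | 1.67 | 1.48 | 1.58 |

Since $|z|^2\ge t+1+\frac n2$, inequality (12) gives, for $n\le4$,

$$
\int\Xi\,d\mu_n\ge\big[G_n-r_n+\gamma_n(1+\tfrac n2)\big]m_n-\tfrac94(n+2)(n+3)\,\gamma_n\,m_{n+2}.
$$

For $n\le4$, the total coefficient of $m_n$ in the resulting lower bound for (11) is

$$
G_n-r_n+\gamma_n(1+\tfrac n2)+D_n-\tfrac94n(n+1)\gamma_{n-2}.
$$

For $n\ge5$, the first three terms are replaced by $-0.29$. For $n=0,\ldots,6$, the coefficients are at least

$$
0.012,\quad0.027,\quad0.012,\quad0.045,\quad0.05,\quad0.25,\quad2.04,
$$

and for $n\ge7$ they exceed $7$. Hence (11) is at least $0.01\sum_nm_n$, as claimed. ∎

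## References

1. F. Werner and X. Leyronas, *Three-body contact for fermions. I. General relations*, arXiv:2211.09765.
2. S. Tan, Ann. Phys. **323**, 2952 and 2971 (2008).
3. D. S. Petrov, C. Salomon and G. V. Shlyapnikov, Phys. Rev. Lett. **93**, 090404 (2004).
4. S. Tan, *Short range scaling laws of quantum gases with contact interactions*, arXiv:cond-mat/0412764.
5. X. Leyronas and F. Werner, *Three-body contact for fermions. II. Non-degenerate limit*, arXiv:2608.15324.
6. C. Heintze *et al.*, *The three-body contact of the unitary Fermi gas*, arXiv:2612.31312.
7. J. von Stecher and C. H. Greene, arXiv:0904.1405; K. M. Daily and D. Blume, arXiv:1006.0769.
8. T. Moser and R. Seiringer, arXiv:1609.08342 and arXiv:1801.07925.
9. Y. Goto, *Stability and thermodynamic limit of N+M fermion systems with point interactions*, arXiv:2612.22150.
10. E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989).
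11. F. Werner and Y. Castin, Phys. Rev. A **74**, 053604 (2006).
12. V. Efimov, Nucl. Phys. A **210**, 157 (1973); F. Werner and Y. Castin, Phys. Rev. Lett. **97**, 150401 (2006).
13. G. Dell'Antonio, R. Figari and A. Teta, Ann. Inst. H. Poincaré Phys. Théor. **60**, 253 (1994); D. Finco and A. Teta, Rep. Math. Phys. **69**, 131 (2012).
14. H. Araki and S. Yamagami, Commun. Math. Phys. **81**, 89 (1981).
15. S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton, 1982); V. A. Kondrat'ev, Trudy Moskov. Mat. Obshch. **16**, 209 (1967).
16. H. Rademacher, Math. Z. **72**, 192 (1959).
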